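\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\imp}{\mathbin{\Rightarrow}}
\newcommand{\dimp}{\mathbin{\Leftarrow}}
\newcommand{\dneg}{{\sim}}
\newcommand{\nx}{\mathsf X}
\newcommand{\y}{\mathsf Y}
\newcommand{\nec}{\mathsf G}
\newcommand{\has}{\mathsf H}
\newcommand{\ps}{\mathsf F}
\newcommand{\past}{\mathsf P}
\newcommand{\until}{\mathbin{\mathsf U}}
\newcommand{\since}{\mathbin{\mathsf S}}
\newcommand{\gtl}{\mathsf{GTL}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\tl}{\mathsf{TL}}
\newcommand{\K}{\mathcal K}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\n}{\mathbf n}
\newcommand{\three}{\mathbf 3}
\newcommand{\Vee}{\mathrm V}
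\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Linear temporal logic beyond G\"odel--Dummett:\\ a complexity classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"odel--Dummett linear temporal logic, whose truth values are the downsets of a linear order, is known to be PSPACE-complete. We determine exactly how far linearity can be relaxed. For every class of posets defined by forbidden finite subposets, we consider linear temporal logic over that class, with implication, co-implication and the projection $\Delta$. We show that this logic is in PSPACE if and only if the class omits a member of each of six explicit families of finite posets. In that case the posets consist of boundedly many chains, each interleaved with at most one other, and the logic translates into G\"odel temporal logic. Every other class of bounded width has a $\Pi^1_1$-hard logic, which therefore has no recursive axiomatisation, and every class of unbounded width has an EXPSPACE-hard logic. Which case holds can be computed from a universal sentence defining the class. It follows that G\"odel--Dummett logic is the only member of the bounded width hierarchy of intermediate logics whose temporal extension is decidable.
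\end{abstract}

\section{Introduction}

Specifications of evolving systems often have to be evaluated on information that is graded or incomplete. The usual response is to keep the tenses of linear temporal logic ($\ltl$) and replace its Boolean base by a weaker propositional logic. Each such choice has a price in computational complexity, and one would like to know the price before choosing.

Aguilera, Di\'eguez, Fern\'andez-Duque and McLean \cite{ADFM} found an infinite-valued base for which there is nothing to pay. In their \emph{G\"odel temporal logic} $\gtl$, the value of a formula at an instant is a downset of a fixed linear order $W$ or, equivalently for validity, a number in $[0,1]$. They proved that $\gtl$ is \textsc{pspace}-complete, like classical $\ltl$. Comparing it with other fuzzy and intuitionistic systems, they singled out G\"odel--Dummett logic as the best base from the point of view of complexity. This raises the question of what is special about linear orders, and which other orders would serve equally well.

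There are good reasons to want others.
\begin{enumerate}[(a)]
\item\label{ex:a} A fixed number of independent graded sources of information is modelled by as many parallel chains.
\item\label{ex:b} A degree of truth that is only known to lie in an interval is a downset of the product of a chain with a two-element chain.
\item\label{ex:c} If evidence comes in linearly ordered rounds, with two unordered observations in each round, then $W$ is a stack of two-element antichains.
\end{enumerate}
All three look like mild departures from linearity. Yet the classes generated by \ref{ex:a} and \ref{ex:b} have \textsc{pspace}-complete logics, while the logic of the class generated by \ref{ex:c} is not even recursively enumerable.

In this paper we answer the question for every \emph{universal} class $\K$ of posets, that is, every class defined by a finite or infinite set of forbidden finite subposets. Linear orders, forests, and posets of bounded size, width or height are examples. We use the language of $\gtl$ together with the projection $\Delta$, which says that a formula holds throughout $W$ and is already definable on linear orders.

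Six families of finite posets decide the outcome. They are the antichains, the stacks of two-element antichains, the products of a chain with each of the three connected posets on three points, and a variant of one of these products. Call $\K$ \emph{tame} if it omits some member of each family. Our main result (Theorem~\ref{thm:main}) is the following.
\begin{enumerate}
\item If $\K$ is tame, then its temporal logic is \textsc{pspace}-complete.
\item If $\K$ has bounded width and is not tame, then its temporal logic is $\Pi^1_1$-hard.
\item If $\K$ has unbounded width, then its temporal logic is \textsc{expspace}-hard.
\end{enumerate}
Since \textsc{pspace} and \textsc{expspace} differ, this is an unconditional characterisation of the classes whose logic is in \textsc{pspace}. No effectiveness assumption on $\K$ is needed. For classes of bounded width it also characterises decidability and recursive axiomatisability, and it does so in the original language of \cite{ADFM} as well (Corollary~\ref{cor:nodelta}).

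The theorem gives a precise form to the privileged status of G\"odel--Dummett logic. We show that the members of a tame class are assembled from boundedly many chains, each interleaved with at most one other. We then translate the logic of the class into $\gtl$, coding each truth value of each chain by a pair of reals. Thus G\"odel temporal logic can simulate every logic in the family that is as cheap as it is.

The dividing line is not local finiteness of the propositional base, which is what keeps the quasimodels of \cite{ADFM} finite. Example \ref{ex:c} is locally finite (Remark~\ref{rem:locfin}). Nor is hardness automatically inherited by larger classes, since a reduction that works over a subclass may acquire spurious models. We prove that, for suitably chosen reductions, a spurious model of bounded width can go wrong only finitely often. We then reduce from a problem that tolerates finitely many errors.

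\subsubsection*{Related work}

The closest work is \cite{ADFM}, whose upper bound we use as a black box. Earlier, Balbiani and Di\'eguez \cite{BD} treated the two-element chain. Temporal versions of intermediate logics are applied to answer set programming in \cite{CDFLSS}, and Vidal \cite{Vidal} obtained undecidability results for transitive modal logics over other fuzzy bases. We know of no previous complexity classification for temporal logics over a family of intermediate or bi-intermediate bases.

Balbiani, Boudou, Di\'eguez and Fern\'andez-Duque \cite{BBDF} proved intuitionistic $\ltl$ decidable over expanding posets. Our models are persistent in their sense. Their question about the class of all persistent models (see also \cite{Zenger}) concerns unbounded width and a poorer language, and is not our subject. Products of linear modal logics are typically undecidable \cite{RZ}, but those reductions use arbitrary subsets of $W$, whereas we have only downsets.

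Our lower bounds adapt three known ideas: the \emph{counting mechanisms} that Demri and D'Souza \cite{DD} use for $\ltl$ with constraints, the $\Sigma^1_1$-hardness of recurrence for counter machines \cite{AH}, and reductions that outlast finitely many errors \cite{Mayr}. The combs in Lemma~\ref{lem:comb} generalise those that obstruct local tabularity in bi-intermediate logics of co-trees \cite{BMM,MM}. In the upper bound we encode finite structures by words, as is done for letter graphs \cite{Petkovsek} and grid classes of permutations \cite{VW}.

\subsubsection*{Structure of the article}

\noindent Section~\ref{sec:syntax}: \textbf{Syntax and semantics}. We define the logics and the six families, and record the lower bounds inherited from classical logics.

\smallskip\noindent Section~\ref{sec:ramsey}: \textbf{Stacks and staircases}. We prove the combinatorial lemmas used on both sides of the classification.

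\smallskip\noindent Section~\ref{sec:templates}: \textbf{From tame classes to templates}. We show that every tame class has a finite description (Theorem~\ref{thm:structure}).

\smallskip\noindent Section~\ref{sec:upper}: \textbf{From templates to G\"odel temporal logic}. We prove the \textsc{pspace} upper bound (Theorem~\ref{thm:upper}).

\smallskip\noindent Section~\ref{sec:rulers}: \textbf{Counter programs and rulers}. We give a general criterion for $\Pi^1_1$-hardness (Theorem~\ref{thm:ruler}).

\smallskip\noindent Section~\ref{sec:obstructions}: \textbf{From obstructions to rulers}. We verify the criterion for all classes of bounded width that are not tame.

\smallskip\noindent Section~\ref{sec:main}: \textbf{The classification}. We assemble the main theorem and derive its consequences for smaller languages.

\smallskip\noindent Section~\ref{sec:conc}: \textbf{Concluding remarks}. We indicate what remains open.

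\smallskip
Sections~\ref{sec:templates}--\ref{sec:upper} and Sections~\ref{sec:rulers}--\ref{sec:obstructions} are independent of each other.

\section{Syntax and semantics}\label{sec:syntax}

In this section we extend the bi-relational semantics of \cite{ADFM} to arbitrary posets. Formulas are given by the grammar
\begin{align*}
\varphi,\psi:={}&p\mid\bot\mid\varphi\wedge\psi\mid\varphi\vee\psi\mid\varphi\imp\psi\mid\varphi\dimp\psi\mid\Delta\varphi\mid{}\\
&\nx\varphi\mid\y\varphi\mid\nec\varphi\mid\has\varphi\mid\varphi\until\psi\mid\varphi\since\psi,
\end{align*}
where $p$ ranges over a countable set of variables. We put $\neg\varphi:=\varphi\imp\bot$, $\top:=\neg\bot$, $\dneg\varphi:=\top\dimp\varphi$, $\ps\varphi:=\top\until\varphi$ and $\past\varphi:=\top\since\varphi$.

For a subset $U$ of a poset $W$, write $\dn U$ and $\up U$ for the downset and upset that it generates. For downsets $U,V$ define
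\[
U\imp V=W\setminus\up(U\setminus V),\qquad U\dimp V=\dn(U\setminus V),\qquad
\Delta U=\begin{cases}W&\text{if }U=W,\\ \varnothing&\text{otherwise.}\end{cases}
\]

\begin{definition}[semantics]
A \define{model} on a nonempty poset $W$ assigns a downset $\val\varphi_t$ of $W$ to each formula $\varphi$ and each $t\in\mathbb Z$. The connectives $\bot,\wedge,\vee$ are interpreted by $\varnothing,\cap,\cup$, and $\imp,\dimp,\Delta$ by the operations above. For the future tenses,
\begin{gather*}
\val{\nx\varphi}_t=\val\varphi_{t+1},\qquad \val{\nec\varphi}_t=\bigcap_{n\ge0}\val\varphi_{t+n},\\
\val{\varphi\until\psi}_t=\bigcup_{n\ge0}\Bigl(\val\psi_{t+n}\cap\bigcap_{0\le i<n}\val\varphi_{t+i}\Bigr).
\end{gather*}
The clauses for $\y,\has,\since$ are their mirror images in time. A formula is \define{valid} on $W$ if it has value $W$ at all times in all models on $W$, and \define{falsifiable} on $W$ otherwise. We write $\tl(\K)$ for the set of formulas valid on all members of a class $\K$.
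\end{definition}

A formula is \define{crisp} if its value is always $W$ or $\varnothing$. The crisp formula $\Delta(\varphi\imp\psi)$ says that the value of $\varphi$ is included in that of $\psi$, and the connectives and tenses act classically on crisp formulas. Hence any classical temporal statement about inclusions between values of formulas is expressed by a crisp formula.

On a linear order $\Delta\varphi$ is equivalent to $\neg\dneg\varphi$, so the logic of linear orders is $\gtl$. In the \emph{real-valued semantics} for $\Delta$-free formulas, values lie in $[0,1]$, unions and intersections are replaced by suprema and infima, and
\begin{equation}\label{eq:goedel}
d\imp e=\begin{cases}1&\text{if }d\le e,\\ e&\text{otherwise,}\end{cases}\qquad
d\dimp e=\begin{cases}0&\text{if }d\le e,\\ d&\text{otherwise.}\end{cases}
\end{equation}
We use the same notation in any bounded chain.

\begin{theorem}[{\cite[Sections 3 and 11]{ADFM}}]\label{thm:gtl}
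A $\Delta$-free formula is valid on all linear orders if and only if it is valid in the real-valued semantics. The set of these formulas is \textsc{pspace}-complete.
\end{theorem}

Subposets always carry the induced order. A poset has \define{width} at most $w$ if all of its antichains have at most $w$ points.

\begin{definition}
A nonempty class $\K$ of nonempty posets, closed under isomorphism, is \define{universal} if a nonempty poset belongs to $\K$ exactly when all of its nonempty finite subposets do.
\end{definition}

Let $\n$ be the chain $0<\dots<n-1$. Up to isomorphism there are three connected posets on $\{0,1,2\}$. They are the chain $\three$, the poset $\Vee$ with $0<1$ and $0<2$, and the poset $\Lambda$ with $0<2$ and $1<2$. Products are ordered componentwise. A \define{$k$-stack of height $n$} consists of $n$ antichains of size $k$, each lying entirely below the next.

\begin{definition}[obstructions]
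The six families of \define{obstructions} are the following, indexed by $n\ge1$:
\begin{itemize}
\item the antichains $A_n$ with $n$ points;
\item the $2$-stacks $S_n$ of height $n$;
\item the three families of products $\n\times\three$, $\n\times\Vee$ and $\n\times\Lambda$;
\item the posets $B_n$ obtained from $\n\times\three$ by adding $(i,0)<(j,2)$ for all $i,j$.
\end{itemize}
A universal class \define{contains} a family if it contains all of its members, and \define{omits} the family otherwise. It is \define{tame} if it omits all six.
\end{definition}

A universal class that contains a family also contains the infinite versions of its members, such as $\omega\times\Lambda$. It omits the antichains exactly when it has bounded width.

\begin{proposition}\label{prop:classical}
For every universal class $\K$, the logic $\tl(\K)$ is \textsc{pspace}-hard. If $\K$ has unbounded width, then $\tl(\K)$ is \textsc{expspace}-hard.
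\end{proposition}

\begin{proof}
The classical logic $\ltl\times\mathsf{S5}$ has future tenses and a modality $\Box$. It is interpreted on sets $D\times\mathbb N$, with $\Box$ quantifying over $D$. Its validity problem is \textsc{expspace}-hard \cite{HKKWZ}. That of its $\Box$-free fragment $\ltl$, for which $|D|=1$ suffices, is \textsc{pspace}-hard \cite{SC}.

Write a formula $\chi$ of this logic using $\imp$ for implication and $\Delta$ for $\Box$. Let $\chi^*$ be $\bigl(\nec\bigwedge_p\Delta(p\vee\neg p)\bigr)\imp\chi$, where $p$ ranges over the variables of $\chi$. The antecedent says that, from now on, the value of each variable is a downset whose complement is also a downset. Such sets are closed under all unions and intersections, and $\imp$ acts on them as Boolean implication. So if $\chi$ is classically valid, then $\chi^*$ is valid on every poset. Conversely, a countermodel to $\chi$ yields a countermodel to $\chi^*$ on the antichain $D$. This antichain lies in $\K$ if $|D|=1$ or $\K$ has unbounded width.
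\end{proof}

\section{Stacks and staircases}\label{sec:ramsey}

In this section we give two ways of finding obstructions inside a poset. The first produces stacks.

\begin{lemma}\label{lem:stack}
For all $w,k,n\ge 1$ there is $N$ with the following property. Let $W$ have width at most $w$, and let $U_0\subseteq\dots\subseteq U_N\ne W$ be downsets. Suppose that, for $1\le i\le N$, every point outside $U_i$ lies above all points of some $k$-element antichain in $U_i\setminus U_{i-1}$. Then $W$ contains a $k$-stack of height $n$.
\end{lemma}

\begin{proof}
Start from a point outside $U_N$ and close under choosing the required antichains. Points added for the index $i$ need antichains only for smaller indices, so the result is finite. We may thus assume that $W$ is finite.

List the minimal points of $W\setminus U_i$ as $m_i^1,\dots,m_i^w$, with repetitions if necessary. By Ramsey's theorem, if $N$ is large then there are $i_0<\dots<i_{2n}$ such that the relation
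\[
E=\{(a,b)\mid m^a_{i_s}\le m^b_{i_{s'}}\}
\]
is the same for all $s<s'$. It is transitive and its domain is finite, so there is $b$ such that $a\mathrel Eb$ implies $b\mathrel Ea$.

For $s=0,2,\dots,2n-2$, choose a $k$-element antichain $H_s$ below $m^b_{i_{s+2}}$ and inside $U_{i_{s+2}}\setminus U_{i_{s+1}}$. For each $x\in H_s$ there is $a$ with $m^a_{i_{s+1}}\le x$. Then $a\mathrel Eb$, so $b\mathrel Ea$, and hence $m^b_{i_s}\le x$. Thus $H_0,H_2,\dots,H_{2n-2}$ form a stack.
\end{proof}

\begin{definition}
A \define{chain filtration} of a poset is a partition into possibly empty chains $C_1,\dots,C_m$, its \define{parts}, such that each $C_1\cup\dots\cup C_a$ is a downset.
\end{definition}

\begin{lemma}\label{lem:filtration}
If a universal class omits the antichains and the $2$-stacks, then there is $m$ such that each of its finite members has a chain filtration with $m$ parts.
\end{lemma}

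\begin{proof}
Let $w$ bound the width, and let $W$ be a finite member. Define increasing downsets by $U_0=\varnothing$ and
\[
U_i=\{x\mid \dn x\setminus U_{i-1}\text{ is a chain}\}.
\]
A minimal point of $W\setminus U_i$ lies above two incomparable points of $U_i\setminus U_{i-1}$. Hence so does every point outside $U_i$. By Lemma~\ref{lem:stack}, $U_N=W$ for some $N$ that does not depend on $W$. The set $U_i\setminus U_{i-1}$ has at most $w$ maximal points. Adding their downsets to $U_{i-1}$ one at a time adds a chain each time. So we may take $m=Nw$.
\end{proof}

The second way produces the remaining four families. Consider three disjoint chains $x^a_0<\dots<x^a_{N-1}$, for $a=0,1,2$, in a poset. Assume that no $x^b_j$ lies below any $x^a_i$ when $a<b$. Call a pair $(a,b)$ with $a<b$ a \define{staircase} if, for all $i\ne j$, we have $x^a_i<x^b_j$ exactly when $i<j$.

\begin{lemma}\label{lem:staircase}
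For every $n$ there is $N$ such that, in this situation:
\begin{enumerate}
\item if $(0,1)$ and $(0,2)$ are staircases, then the poset contains $\n\times\Vee$ or $\n\times\three$;
\item if $(0,2)$ and $(1,2)$ are staircases, then it contains $\n\times\Lambda$ or $\n\times\three$;
\item if $(0,1)$ and $(1,2)$ are staircases, then it contains $B_n$ or $\n\times\three$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a,b)$ be the remaining pair. By Ramsey's theorem we may pass to $3n$ indices, renumbered from $0$, on which the truth of $x^a_i<x^b_j$ for $i\ne j$ depends only on whether $i<j$. If it holds for $i>j$, then it also holds for $i<j$. So it holds always, or never, or exactly when $i<j$.

`Always' is impossible in the first case, since $x^0_1<x^1_2<x^2_0$ would contradict the staircase $(0,2)$. It is impossible in the second case, by $x^0_2<x^1_0<x^2_1$. `Never' is impossible in the third case, since $x^0_0<x^1_1<x^2_2$. In each of the remaining situations, $(i,c)\mapsto x^c_{3i+c}$ embeds one of the stated posets.
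\end{proof}

\section{From tame classes to templates}\label{sec:templates}

In this section we show that a tame class has a finite description of a very restricted kind.

\begin{definition}[templates]
A \define{template} consists of a number $m$, a set of indices in $\{1,\dots,m\}$ called \define{single}, and a classification of the pairs $a<b$ of indices as \define{empty}, \define{full} or \define{free}. We require that no index belong to two free pairs.

An \define{instance} of the template is a structure $(W,<)$ that is a disjoint union of possibly empty chains $C_1,\dots,C_m$, with $|C_a|\le1$ when $a$ is single. For $a<b$, no point of $C_b$ is below a point of $C_a$, and the set of $(x,y)\in C_a\times C_b$ with $x<y$ is:
\begin{itemize}
\item empty, if the pair is empty;
\item all of $C_a\times C_b$, if the pair is full;
\item any set such that $x'\le x<y\le y'$ implies $x'<y'$, for $x,x'\in C_a$ and $y,y'\in C_b$, if the pair is free.
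\end{itemize}
\end{definition}

An instance need not be transitive, but this will hold for the templates that we finally obtain. Examples \ref{ex:a} and \ref{ex:b} generate the instances of a template with only empty pairs and of a template with one free pair, respectively.

Let $a<b$ be indices of a template or of a chain filtration. The \define{merge order} on $C_a\cup C_b$ extends the two chains by putting $x\in C_a$ before $y\in C_b$ if $x<y$, and after $y$ otherwise. It is a linear order.

\begin{lemma}\label{lem:matching}
If $\K$ is tame, then there is $m'$ such that each finite member of $\K$ is an instance of a template with at most $m'$ indices, none of them single.
\end{lemma}

\begin{proof}
Let $W\in\K$ be finite, and take a chain filtration $C_1,\dots,C_m$ from Lemma~\ref{lem:filtration}. Throughout, `bounded' means bounded independently of $W$. Say that a part $C_b$ \emph{splits} a subset $I$ of another part if some point of $C_b$ is comparable with some, but not all, points of $I$.

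\emph{Step 1: cutting the parts.} Cut $C_a$ into \emph{blocks} $I_1<I_2<\cdots$, where each block is the longest initial segment of what remains that is split by at most one other part. We claim that the number of blocks is bounded.

Unless $I_l$ is the last block, $I_l\cup\{\min I_{l+1}\}$ is split by two different parts. If there are many blocks, then the same two parts $C_b,C_{b'}$ occur for $N$ indices $l_0<\dots<l_{N-1}$, with $N$ as large as we please. Let $x_i=\min I_{l_i}$, and let $y_i\in C_b$ and $z_i\in C_{b'}$ witness the splitting for $l_i$. If $b>a$, then $x_k<y_i$ exactly when $k\le i$. If $b<a$, then $y_i<x_k$ exactly when $i<k$. In either case the $y_i$ are increasing and form a staircase with the $x_i$. The same holds for the $z_i$. For large $N$, Lemma~\ref{lem:staircase} contradicts tameness. This proves the claim.

\emph{Step 2: aligning the cuts.} Let $E$ consist of the least and greatest points of all blocks of all parts. Call two points equivalent if they lie in the same part and bear the same order relation to each point of $E$. Each class is either a singleton from $E$ or a segment lying strictly between the endpoints of a block. The number of classes is bounded. Ordered first by part and then by position, they form a chain filtration.

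Call classes $I'\subseteq C_a$ and $J'\subseteq C_b$, with $a\ne b$, \emph{linked} if some but not all pairs in $I'\times J'$ are comparable. It remains to show that each class is linked to at most one other, for then we may declare the linked pairs free.

Suppose that $I'$ and $J'$ are linked, and let $I\supseteq I'$ and $J\supseteq J'$ be their blocks. Neither class is a singleton from $E$. The points of $E\cap(C_a\cup C_b)$ divide the rest of the merge order on $C_a\cup C_b$ into intervals. Each of $I',J'$ lies within one interval, and since they are linked it is the same interval $Z$. The endpoints of $I$ lie on opposite sides of $Z$, and so do those of $J$. Hence $C_b$ splits $I$ and $C_a$ splits $J$. By Step 1, no other part splits $I$ or $J$.

In particular $b$ is determined by $I'$, and therefore so is $Z$. The points of $Z\cap C_b$ all lie in $J$. They bear the same relation to each point of $E\cap(C_a\cup C_b)$ by the definition of $Z$, and to each other point of $E$ because no other part splits $J$. So $J'=Z\cap C_b$, which is determined by $I'$.
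\end{proof}

The templates just obtained may have instances outside $\K$. To remove these, we use a standard consequence of Higman's lemma \cite{ACBJ}: a set of words over a finite alphabet that is closed under deleting letters is a finite union of concatenations of sets of the forms $\Gamma^*$ and $\{a,\varepsilon\}$. Here $\Gamma$ is a set of letters, $a$ is a letter and $\varepsilon$ is the empty word.

\begin{theorem}\label{thm:structure}
For every tame class $\K$ there are finitely many templates whose nonempty instances are exactly the members of $\K$.
\end{theorem}

\begin{proof}
Fix one of the finitely many templates allowed by Lemma~\ref{lem:matching}, with indices $1,\dots,m$. A word over $\{1,\dots,m\}$ determines a finite instance. The chain $C_a$ consists of the positions carrying $a$, and the order of positions gives the order of each chain and the merge order of each free pair. Since free pairs are disjoint, every finite instance arises in this way.

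The set of words whose instance is empty or belongs to $\K$ is closed under deleting letters. It is therefore a finite union of concatenations $L_1\cdots L_r$ as above. To such a concatenation we associate a new template. Its indices are the pairs $(a,i)$ such that the letter $a$ occurs in $L_i$, ordered lexicographically. The index $(a,i)$ is single if $L_i=\{a,\varepsilon\}$. The pair $(a,i)<(b,j)$ is classified as follows.
\begin{itemize}
\item If $a=b$, it is full.
\item If $(a,b)$ was empty or full, it keeps that type.
\item If $(a,b)$ was free, it is full, free or empty according as $i<j$, $i=j$ or $i>j$.
\end{itemize}
The finite instances of the new template are exactly those determined by words in $L_1\cdots L_r$. We thus have finitely many templates whose nonempty finite instances are exactly the finite members of $\K$.

Substructures of instances are instances, so every nonempty instance of these templates is a poset in $\K$. Conversely, let $W\in\K$. Its finite subposets form a directed family, so they are all instances of one and the same template. Each requirement on the partition $C_1,C_2,\dots$ involves only finitely many points at a time. By compactness, $W$ is an instance too.
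\end{proof}

\section{From templates to G\"odel temporal logic}\label{sec:upper}

In this section we fix a template with $m$ indices whose nonempty instances are all posets, and we translate its logic into $\gtl$. Given a formula $\chi$, let $\Sigma$ be the least set that contains $\chi$, is closed under subformulas, and contains $\ps\beta$ along with each $\alpha\until\beta$ and $\past\beta$ along with each $\alpha\since\beta$. Its cardinality is linear in the length of $\chi$.

Consider an instance $W$, and let $D_a$ be the chain of downsets of $C_a$. For $a\le b$ define $f_{ab}\colon D_b\to D_a$ and $g_{ab}\colon D_a\to D_b$ by
\[
f_{ab}(Y)=\dn Y\cap C_a,\qquad g_{ab}(X)=\{y\in C_b\mid \dn y\cap C_a\subseteq X\}.
\]
These maps are adjoint:
\begin{equation}\label{eq:adjoint}
f_{ab}(e)\le d\iff e\le g_{ab}(d).
\end{equation}
They are identities if $a=b$. For an empty pair, $f_{ab}$ is constantly $0$ and $g_{ab}$ is constantly $1$. For a full pair, $f_{ab}$ sends $0$ to $0$ and all else to $1$, while $g_{ab}$ sends $1$ to $1$ and all else to $0$.

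Write $U_a=U\cap C_a$. Unfolding the definitions, for downsets $U,V$ of $W$ we have
\begin{equation}\label{eq:components}
(U\imp V)_b=\min_{a\le b}g_{ab}(U_a\imp V_a),\qquad
(U\dimp V)_a=\max_{b\ge a}f_{ab}(U_b\dimp V_b),
\end{equation}
where the operations on the right are those of \eqref{eq:goedel}. We now keep this algebraic information and forget the points.

\begin{definition}[chain models]
A \define{chain model} consists of the following data.
\begin{itemize}
\item Countable bounded chains $D_1,\dots,D_m$, possibly with $0=1$, where $|D_a|\le2$ if $a$ is single.
\item Maps $f_{ab},g_{ab}$ satisfying \eqref{eq:adjoint}, which are as described above if $a=b$ or the pair is empty or full.
\item Elements $\theta_a(t)\in D_a$, for all $\theta\in\Sigma$ and $t\in\mathbb Z$.
\end{itemize}
We require the following.
\begin{enumerate}
\item $f_{ab}(p_b(t))\le p_a(t)$ for each variable $p\in\Sigma$.
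\item The values of $\imp$ and $\dimp$ are given by \eqref{eq:components}. The value $(\Delta\theta)_a(t)$ is $1$ if $\theta_b(t)=1$ for all $b$, and is $0$ otherwise.
\item The values of $\bot,\wedge,\vee$ and the tenses are computed within each $D_a$ as in the real-valued semantics. In particular, the relevant suprema and infima exist in $D_a$.
\end{enumerate}
The chain model \define{falsifies} $\chi$ if $\chi_a(0)<1$ for some $a$.
\end{definition}

We omit the subscripts of $f$ and $g$ when a free pair is understood. By \eqref{eq:adjoint}, $f$ preserves all existing suprema and $g$ preserves all existing infima. Moreover $fg(d)\le d$ and $e\le gf(e)$, and we have $fgf=f$ and $gfg=g$.

\begin{lemma}\label{lem:representation}
The formula $\chi$ is falsifiable on an instance if and only if some chain model falsifies it.
\end{lemma}

\begin{proof}
Given a countermodel on an instance, shift time so that $\chi$ fails at $0$. Take the sets $\val\theta_t\cap C_a$ and the bounds of each chain, and close under the maps $f_{ab},g_{ab}$. This gives a chain model.

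Conversely, take a chain model. A \emph{point} of $D_a$ is an upset $x\subseteq D_a$ that respects all existing suprema and infima. That is, $\sup S\in x$ implies that $S$ meets $x$, and $S\subseteq x$ implies $\inf S\in x$, also for $S=\varnothing$.

If $d<d'$, then some point contains $d'$ but not $d$. Indeed, either $[d,d']$ contains two adjacent elements and we cut between them, or it is countable and dense and we take an irrational cut. Let $C_a$ be the set of points of $D_a$, ordered by reverse inclusion, and let $\hat d=\{x\in C_a\mid d\in x\}$. Then $d\mapsto\hat d$ embeds $D_a$ into the chain of downsets of $C_a$, and it turns all existing suprema and infima into unions and intersections. If $a$ is single, then $|C_a|\le1$.

For a free pair $(a,b)$ and points $x\in C_a$ and $y\in C_b$, put
\[
x<y\iff y\subseteq f^{-1}(x).
\]
By adjointness this is equivalent to $g^{-1}(y)\subseteq x$. Treating empty and full pairs as prescribed, we obtain an instance, and hence a poset $W$. We claim that the embeddings commute with the maps $f_{ab}$ and $g_{ab}$. Only free pairs need an argument.

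If $x<y$ and $e\in y$, then $f(e)\in x$. Conversely, suppose that $f(e)\in x$. We need a point $y$ with $e\in y\subseteq f^{-1}(x)$. The upset $f^{-1}(x)$ contains $e$ and respects suprema, since $f$ preserves them. If it respects infima too, take $y=f^{-1}(x)$. Otherwise $f^{-1}(x)=\{e'\mid e'>s\}$ for some $s<e$, and we take a point $y$ containing $e$ but not $s$. Thus $\dn\hat e\cap C_a=\widehat{f(e)}$. The argument for $g$ is the order dual, using that $g$ preserves infima.

It follows that $\val p_t=\bigcup_a\widehat{p_a(t)}$ is a downset of $W$. By induction, using \eqref{eq:components}, we have $\val\theta_t\cap C_a=\widehat{\theta_a(t)}$ for all $\theta\in\Sigma$. So $\chi$ is falsifiable on $W$.
\end{proof}

The next lemma is the reason why each index may belong to only one free pair. It puts every adjunction into the same form. We order $[0,1]^2$ lexicographically.

\begin{lemma}\label{lem:square}
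Every chain model is isomorphic to one in which each $D_a$ is a subchain of $[0,1]^2$ and, for every free pair,
\begin{equation}\label{eq:normal}
f(z,y)=(z,0),\qquad g(z,x)=(z,1).
\end{equation}
\end{lemma}

\begin{proof}
Choose order embeddings $\rho_a\colon D_a\to(0,1)$. If $a$ is in no free pair, code $d\in D_a$ by $(\rho_a(d),0)$. For a free pair $(a,b)$, code $d\in D_a$ and $e\in D_b$ by
\[
\bigl(\rho_a(fg(d)),\ \rho_a(d)\bigr)\qquad\text{and}\qquad\bigl(\rho_a(f(e)),\ \rho_b(e)\bigr),
\]
except that the second coordinate is changed to $0$ when $d=fg(d)$, and to $1$ when $e=gf(e)$. The element $fg(d)$ is the least one with the same first coordinate as $d$, and $gf(e)$ is the greatest one with the same first coordinate as $e$. So both codings are order embeddings. Equation \eqref{eq:normal} follows from $fgf=f$ and $gfg=g$.
\end{proof}

These codings need not preserve suprema. We therefore need to speak of suprema in $D_a$ rather than in the square. Fortunately, one supremum for each formula and chain is enough.

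\begin{lemma}\label{lem:tenses}
Let $\alpha,\beta,\theta,\eta$ be maps from $\mathbb Z$ to a chain $D$.
\begin{enumerate}
\item\label{it:F} We have $\eta(t)=\sup_{n\ge0}\beta(t+n)$ for all $t$ if and only if $\eta(t)=\max\{\beta(t),\eta(t+1)\}$ for all $t$ and one of the following holds:
\begin{enumerate}
\item $\eta(t)=\beta(t)$ for arbitrarily large $t$;
\item\label{it:limit} there are $t_0$ and $s$ such that $\beta(t)<\eta(t)=s$ for all $t\ge t_0$, and $s=\sup_{t\ge t_0}\beta(t)$ in $D$.
\end{enumerate}
\item If $\eta$ is as in item~\ref{it:F}, then $\theta$ satisfies the clause for $\alpha\until\beta$ if and only if, for all $t$,
\[
\theta(t)=\max\bigl\{\beta(t),\min\{\alpha(t),\theta(t+1)\}\bigr\}\quad\text{and}\quad\theta(t)\le\eta(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, the recursion is clearly necessary. If (a) fails, then the recursion makes $\eta$ eventually constant, which gives (b). Conversely, the recursion yields $\eta(t)=\max\{\beta(t),\dots,\beta(t'-1),\eta(t')\}$ for $t'>t$. In case (a) choose $t'$ with $\eta(t')=\beta(t')$. In case (b) choose $t'\ge t_0$, and note that an unattained supremum is unchanged when finitely many terms are dropped.

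For the second item, the two conditions are necessary because binary minima in a chain distribute over existing suprema. Conversely, the recursion makes $\theta(t)$ an upper bound for the terms $\min\{\alpha(t),\dots,\alpha(t+n-1),\beta(t+n)\}$. Let $d<\theta(t)$. Since $d<\eta(t)$, there is a least $n$ with $\beta(t+n)>d$. By induction on $i<n$, the recursion gives $\alpha(t+i)>d$ and $\theta(t+i+1)>d$. Hence the $n$th term exceeds $d$.
\end{proof}

The order dual of the first item characterises $\nec$, and reversing time deals with $\has$, $\past$ and $\since$.

\begin{theorem}\label{thm:upper}
The logic of the nonempty instances of the template reduces in polynomial time to $\gtl$, and so is in \textsc{pspace}.
\end{theorem}

\begin{proof}
We construct a formula $\Theta$ that takes only the values $0$ and $1$ in the real-valued semantics, and that can take the value $1$ exactly when some chain model falsifies $\chi$. By Lemma~\ref{lem:representation}, $\chi$ is then valid on the instances exactly when $\neg\Theta$ is valid, and Theorem~\ref{thm:gtl} applies.

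In the real-valued semantics, $[\gamma\le\delta]:=\neg(\gamma\dimp\delta)$ has value $1$ if $\gamma\le\delta$ and value $0$ otherwise. So $\Theta$ can make classical temporal statements about comparisons between values, and between pairs of values in the lexicographic order. The formula $\Diamond\gamma:=\ps\gamma\vee\past\gamma$ gives the supremum of $\gamma$ over all times.

For each index $a$ we introduce \emph{registers} $0_a$, $1_a$ and $\theta_a$ for $\theta\in\Sigma$. Each register is a pair of variables. The \emph{terms of sort $a$} include these registers. For a free pair $(a,b)$, and for each variable $z$ that is the first coordinate of a register of sort $a$ or $b$, we also include $(z,\bot)$ as a term of sort $a$ and $(z,\top)$ as a term of sort $b$.

Given a real-valued model, let $D_a\subseteq[0,1]^2$ be the set of all values taken at any time by terms of sort $a$. These countable chains are closed under the maps \eqref{eq:normal}, which satisfy \eqref{eq:adjoint}. The formula $\Theta$ states that the following hold at all times.
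\begin{itemize}
\item The registers $0_a$ and $1_a$ keep their values, and they bound all terms of sort $a$. If $a$ is single, every term of sort $a$ equals one of them.
\item The condition on variables holds, as do the clauses for $\bot$, $\wedge$, $\vee$, $\imp$, $\dimp$, $\Delta$, $\nx$ and $\y$.
\item The recursions and inequalities of Lemma~\ref{lem:tenses}, and of its duals, hold.
\end{itemize}
Each of these is a Boolean combination of comparisons at one time or at two consecutive times. The formula also states that $\chi_a<1_a$ now, for some $a$.

It remains to express the alternatives (a) and (b) of Lemma~\ref{lem:tenses}, for each $a$ and each formula in $\Sigma$ of the form $\ps\beta$. Alternative (a) is a classical temporal statement. For (b), take a new variable $\tau$ and a new pair of variables $s$. We state that $s$ is constant, that $\tau$ is $0$ up to some time and $1$ from then on, and that $\beta_a<(\ps\beta)_a=s$ whenever $\tau=1$. Writing $\beta_a=(\beta^1,\beta^2)$, put
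\[
\lambda^1=\Diamond(\tau\wedge\beta^1),\qquad
\lambda^2=\Diamond\bigl(\tau\wedge[\lambda^1\le\beta^1]\wedge\beta^2\bigr).
\]
The pair $\lambda=(\lambda^1,\lambda^2)$ is constant in time. It is the supremum, in the whole lexicographic square, of the values of $\beta_a$ at the times when $\tau=1$. Hence $s$ is their supremum in $D_a$ if and only if there is no time at which a term $e$ of sort $a$ satisfies $\lambda\le e<s$. This is again a classical temporal statement. The cases of $\nec$, $\has$ and $\past$ are dual. The resulting formula $\Theta$ has polynomial size.

If $\Theta$ has value $1$ at time $0$, then by Lemma~\ref{lem:tenses} the chains $D_a$ and the registers form a chain model falsifying $\chi$. Conversely, put a chain model falsifying $\chi$ into the form given by Lemma~\ref{lem:square}, and assign its values to the registers. The values of the terms form subchains of the given chains. These subchains contain the required suprema and infima, which therefore remain suprema and infima in them. By Lemma~\ref{lem:tenses}, the auxiliary variables can be chosen so that $\Theta$ has value $1$.
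\end{proof}

\section{Counter programs and rulers}\label{sec:rulers}

We now turn to lower bounds. In this section we show that $\tl(\K)$ is $\Pi^1_1$-hard as soon as it can measure distances between downsets, even if finitely many of the measurements are wrong.

A \define{counter program} has finitely many states and finitely many counters, which hold integers. Each transition increases a counter by one, decreases a counter by one, or tests a counter. A test can be taken only when the counter is zero. Several transitions may leave the same state.

\begin{lemma}\label{lem:program}
From a nonempty primitive recursive tree $T\subseteq\omega^{<\omega}$ one can compute a counter program with a state $q$ such that:
\begin{enumerate}
\item if $T$ has an infinite branch, then some run that starts with all counters zero visits $q$ infinitely often;
\item if some run, from any configuration, visits $q$ infinitely often, then $T$ has an infinite branch;
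\item between any two visits to $q$, every counter is both increased and decreased.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an auxiliary counter holding zero, a program can check that a counter $c$ is non-negative. It moves a guessed number of units from $c$ to the auxiliary counter, tests $c$, moves a guessed number back, and tests the auxiliary counter. It can therefore also check that $c$ is positive, and so it can simulate any Minsky machine \cite{Minsky}.

Code finite sequences by natural numbers, with $0$ coding the empty sequence. On leaving $q$, the program increases and then decreases each counter. It checks that all counters but the first are zero, that the first is non-negative, and that it codes a node of $T$. It then replaces this code by that of a guessed one-step extension, empties the other counters, and returns to $q$.
\end{proof}

A \define{step formula} is a tense-free formula $\sigma(x,x',\bar z,\bar u)$. Fix a poset $W$ and downsets $\bar U$, the \define{parameters}. Write $X\to X'$ if $\sigma(X,X',\bar Z,\bar U)=W$ for some downsets $\bar Z$, the \define{witnesses}. Since $U\subseteq V$ is equivalent to $(U\imp V)=W$, any finite list of inclusions between terms can be written as a step formula.

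\begin{definition}[rulers]
An \define{ascending track} is an infinite sequence of downsets $X_0\subsetneq X_1\subsetneq\cdots$ with $X_i\to X_{i+1}$ for all $i$. A step formula is an \define{ascending ruler} for $\K$ if the following hold.
\begin{enumerate}[(R1)]
\item\label{R1} Some member of $\K$ has an ascending track, for some parameters.
\item\label{R2} For any two ascending tracks $(X_i)$ and $(Y_j)$ on the same member of $\K$, with the same parameters, there is an integer $d$ such that all but finitely many pairs $(i,j)$ with $X_i=Y_j$ satisfy $i-j=d$.
\end{enumerate}
\define{Descending} tracks and rulers are defined by reversing the inclusions.
\end{definition}

Condition \ref{R2} is trivial if the tracks have finitely many terms in common. Otherwise it says that, with finitely many exceptions, they take equally many steps between consecutive common terms.

\begin{theorem}\label{thm:ruler}
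If $\K$ has an ascending or descending ruler, then $\tl(\K)$ is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
The problem of whether a primitive recursive tree has no infinite branch is $\Pi^1_1$-complete \cite{Rogers}. Given a tree $T$, take the program of Lemma~\ref{lem:program}. We use variables $\bar u,\bar z$, two \emph{pointers} $x_c,y_c$ for each counter $c$, and a variable $e_\tau$ for each transition $\tau$. Let $\Theta$ be a crisp formula stating that the following hold at every time $t\ge0$.
\begin{itemize}
\item The values of $\bar u$ are the same at $t$ and $t+1$.
\item For some $\tau$, the variable $e_\tau$ has value $W$ and the other variables $e_{\tau'}$ have value $\varnothing$. We say that $\tau$ is taken at $t$. The transition taken at $t+1$ starts in the state where $\tau$ ends.
\item If $\tau$ increases $c$, then the values of $x_c$ at $t$ and $t+1$ form a step of the ruler, with the values of $\bar z$ at $t$ as witnesses and with strict inclusion in the ruler's direction. If $\tau$ decreases $c$, the same holds for $y_c$. All other pointers keep their values.
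\item If $\tau$ tests $c$, then $x_c$ and $y_c$ have equal values.
\item At some time after $t$, a transition leaving $q$ is taken.
\end{itemize}
For a sequence of transitions, let $i_c(t)$ and $j_c(t)$ be the numbers of increases and of decreases of $c$ before time $t$.

Suppose that $T$ has an infinite branch. Take a run from zero counters that visits $q$ infinitely often, and a track $(X_i)$ given by \ref{R1}. Assigning $X_{i_c(t)}$ to $x_c$ and $X_{j_c(t)}$ to $y_c$ at time $t$ gives a model of $\Theta$.

Conversely, suppose that $\Theta$ holds at time $0$ in a model on a member of $\K$. Each pointer moves infinitely often, so the successive values of $x_c$ and of $y_c$ form two tracks. Let $d_c$ be given by \ref{R2}. Since $i_c(t)$ tends to infinity, $i_c(t)-j_c(t)-d_c=0$ at all sufficiently late times $t$ at which $c$ is tested. From some time on, the numbers $i_c(t)-j_c(t)-d_c$ are therefore the counter values of a genuine run. This run visits $q$ infinitely often, so $T$ has an infinite branch.

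Thus $\neg\Theta\in\tl(\K)$ if and only if $T$ has no infinite branch.
\end{proof}

\section{From obstructions to rulers}\label{sec:obstructions}

In this section we find a ruler for every universal class of bounded width that is not tame. The three products are the easiest case, because there the next step is given by a term.

A \define{comb} is a poset consisting of a chain $c_0<c_1<\cdots$ and further points $b_0,b_1,\dots$ such that $b_i<c_k$ exactly when $i\le k$. We require that no $b_i$ lie above any $c_k$, and that no $b_i$ with odd index lie below one with even index.

\begin{lemma}\label{lem:comb}
If $\K$ contains a comb or the order dual of a comb, then $\K$ has a ruler. This applies to every universal class containing one of the families $\n\times\three$, $\n\times\Vee$ and $\n\times\Lambda$.
\end{lemma}

\begin{proof}
In a comb, take as parameters the downsets $B=\{b_i\mid i\in\omega\}$ and $E=\{b_i\mid i\text{ even}\}$. Define
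\[
\tau_0(X)=B\cup\bigl(E\imp(X\dimp B)\bigr),\qquad
\tau_1(X)=B\cup\bigl(B\imp(E\cup(X\dimp B))\bigr).
\]
Let $X_i=B\cup\{c_k\mid k<i\}$. Then $X_i\dimp B$ contains $b_l$ exactly when $l<i$. Hence $\tau_0(X_i)=X_{i'}$, where $i'$ is the least even number with $i'\ge i$. Similarly, $\tau_1$ rounds the index up to an odd number.

The step formula $X'=\tau_0(\tau_1(X))$ therefore has the ascending track $X_0,X_2,X_4,\dots$. In any poset, two tracks for this formula coincide from their first common term onwards, which gives \ref{R2}.

Complementation maps the downsets of a poset to those of its dual. It exchanges $\cap$ with $\cup$, and turns $U\imp V$ into $V^c\dimp U^c$. The dual term thus gives a descending ruler for any class containing the dual of a comb.

Finally, the points $c_i=(i,2)$ and $b_i=(i,i\bmod2)$ form a comb both in $\omega\times\three$ and in $\omega\times\Lambda$. A universal class containing the family $\n\times\Vee$ contains the dual of $\omega\times\Lambda$.
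\end{proof}

For stacks, the witnesses of a step have to be guessed. We limit the possible guesses by using the widest stacks available.

\begin{lemma}\label{lem:stackruler}
If a universal class $\K$ has bounded width and contains the $2$-stacks, then it has an ascending ruler that uses only $\wedge$, $\vee$ and $\imp$.
\end{lemma}

\begin{proof}
Let $k\ge2$ be greatest such that $\K$ contains $k$-stacks of every height. Put $X\to X'$ if there are downsets $Z_1,\dots,Z_k$ with
\begin{equation}\label{eq:stackstep}
Z_a\cap Z_b=X\ \ (a\ne b),\qquad X'=Z_1\cup\dots\cup Z_k,\qquad (Z_a\imp X)\subseteq X'.
\end{equation}
The last condition says that every point outside $X'$ lies above a point of each $Z_a\setminus X$. The first implies that points of different sets $Z_a\setminus X$ are incomparable.

The class $\K$ contains the $k$-stack of height $\omega$. Let $X_i$ be the union of its first $i$ antichains. This is a track, with each $Z_a$ obtained by adding to $X_i$ one point of the next antichain. So \ref{R1} holds.

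For \ref{R2}, let two tracks on $W\in\K$ have common terms $U_0\subsetneq U_1\subsetneq\cdots$. Call $i\ge1$ \emph{bad} if every point outside $U_i$ lies above a $(k+1)$-element antichain in $U_i\setminus U_{i-1}$. Suppose that infinitely many indices are bad. Then Lemma~\ref{lem:stack}, applied to the $U_i$ with $i$ bad, gives $(k+1)$-stacks of every height. This contradicts the choice of $k$.

If $i$ is not bad, choose $r\notin U_i$ such that $\dn r\cap(U_i\setminus U_{i-1})$ has width at most $k$. Consider any step $X\to X'$ with $U_{i-1}\subseteq X\subseteq X'\subseteq U_i$. The $k$ sets $\dn r\cap(Z_a\setminus X)$ are nonempty and mutually incomparable, so each of them is a chain. Consequently
\[
\dn r\cap X'=\{x\le r\mid \dn x\setminus X\text{ is a chain}\}.
\]
Indeed, if $x\in Z_a$ then $\dn x\setminus X$ lies in one of these chains, while if $x\notin X'$ then it meets two of them.

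Thus $\dn r\cap X'$ is determined by $\dn r\cap X$, and is strictly larger. Both tracks lead from $\dn r\cap U_{i-1}$ to $\dn r\cap U_i$, so they take equally many steps between $U_{i-1}$ and $U_i$.
\end{proof}

\begin{remark}\label{rem:locfin}
The downsets of a $2$-stack form a chain of four-element squares, with consecutive squares sharing a corner. Any $l$ downsets, together with $\varnothing$, $W$ and one square containing each, form a subalgebra with at most $4l+2$ elements. So the propositional logic of the $2$-stacks is locally tabular, although their temporal logic is $\Pi^1_1$-hard.
\end{remark}

One family remains. In $B_n$ the middle chain is observed from below by one chain and from above by another. Each step of our ruler will consist of a move that cannot be detected from above, followed by a move that cannot be detected from below.

\begin{lemma}\label{lem:Bruler}
If a universal class $\K$ contains the family $B_n$ and omits the other five, then it has an ascending ruler.
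\end{lemma}

\begin{proof}
The parameters are downsets $A\subseteq M$. For $A\subseteq X\subseteq M$, put
\[
\lo(X)=A\cap(X\dimp A),\qquad \hi(X)=M\cup(M\imp X).
\]
Thus $\lo(X)$ consists of the points of $A$ that lie below a point of $X\setminus A$. The set $\hi(X)\setminus M$ consists of the points outside $M$ that lie above no point of $M\setminus X$. Both operations are monotone. Call $X$ \emph{visible} if:
\begin{enumerate}[(V1)]
\item\label{V1} every point of $M\setminus X$ lies above a point of $A\setminus\lo(X)$, that is, $M\cap(A\imp\lo(X))\subseteq X$;
\item\label{V2} every point of $X\setminus A$ lies below a point of $\hi(X)\setminus M$, that is, $X\subseteq A\cup(\hi(X)\dimp M)$.
\end{enumerate}
Put $X\to X'$ if $X$ and $X'$ are visible and there is a downset $Z$ with $A\subseteq X\subseteq Z\subseteq X'\subseteq M$ and
\[
\hi(Z)=\hi(X),\qquad \lo(Z)=\lo(X'),\qquad M\cap(X'\imp X)\subseteq X'.
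\]
The last condition says that every point of $M\setminus X'$ lies above a point of $X'\setminus X$.

For \ref{R1}, take the subposet of $B_\omega$ with points $a_i=(2i,0)$, $r_i=(i,1)$ and $c_i=(2i+1,2)$. Let $A$ consist of the $a_i$, and let $M$ consist of the $a_i$ and the $r_i$. Put $X_i=A\cup\{r_l\mid l<2i\}$. Then $\lo(X_i)=\{a_l\mid l<i\}$ and $\hi(X_i)=M\cup\{c_l\mid l<i\}$. Each $X_i$ is visible, and $Z=X_i\cup\{r_{2i}\}$ witnesses $X_i\to X_{i+1}$.

For \ref{R2}, let $U\subsetneq U'$ be consecutive common terms of two tracks. Say that this pair \emph{branches} if two incomparable points of $U'\setminus U$ have a common lower bound in $A\setminus\lo(U)$ or a common upper bound in $\hi(U')\setminus M$. We prove two claims.

\emph{If the pair does not branch, then both tracks go from $U$ to $U'$ in one step.} Let $X',Y'\subseteq U'$ be the terms following $U$ on the two tracks, and let $Z$ witness $U\to Y'$. By symmetry it suffices to show that $Y'\subseteq X'$. Suppose that $r\in Y'\setminus X'$.

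By \ref{V1} for $X'$, there is $a<r$ in $A\setminus\lo(X')$. Then $a\in\lo(Y')=\lo(Z)$, so $a$ lies below some $r'\in Z\setminus A$. We have $r'\notin X'$, because $a\notin\lo(X')$. By the last condition on $U\to X'$, there is $s<r'$ in $X'\setminus U$. Note that $s\in Z$.

By \ref{V2} for $X'$, there is $c>s$ in $\hi(X')\setminus M$. As $s\notin U$, we have $c\notin\hi(U)=\hi(Z)$. So $c$ lies above some $s'\in M\setminus Z$, and $s'\in X'$ because $c\in\hi(X')$. The points $s,s'\in U'\setminus U$ have the common upper bound $c$, so they are comparable. Since $s\in Z$ and $s'\notin Z$, we have $s<s'$.

Now $r'\in Z\setminus X'$ and $s'\in X'\setminus Z$ are incomparable points of $U'\setminus U$, and both lie above $s$. By \ref{V1} for $U$, the point $s$ lies above a point of $A\setminus\lo(U)$. So the pair branches, a contradiction.

\emph{Only finitely many pairs branch.} Suppose first that infinitely many pairs $U_i\subsetneq U_i'$, listed in increasing order, branch by way of a lower bound. Choose incomparable $r_i,r_i'\in U_i'\setminus U_i$ with a common lower bound $a_i\in A\setminus\lo(U_i)$. For $k<i$, the point $a_i$ is incomparable with $r_k$ and $r'_k$. Moreover $a_i\not\le a_k$, $r_i\not\le r_k$ and $r_i'\not\le r_k'$, since the downsets $\lo(U_i)$ and $U_i$ separate these points.

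Apply Lemma~\ref{lem:filtration} to the finite subposet formed by many of these triples. By the pigeonhole principle, we may keep arbitrarily many triples for which each of the three sequences lies within a single part. The sequences are then increasing. The three parts are distinct, by the incomparabilities just noted, and the part containing the $a_i$ comes first. Each of $a_i<r_k$ and $a_i<r_k'$ holds exactly when $i\le k$. By Lemma~\ref{lem:staircase}, $\K$ contains $\n\times\Vee$ or $\n\times\three$ for every $n$, a contradiction.

If infinitely many pairs branch by way of an upper bound $c_i$, we argue dually. The downsets $\hi(U_i)$ separate the $c_i$, and each of $r_k<c_i$ and $r_k'<c_i$ holds exactly when $k\le i$. Lemma~\ref{lem:staircase} then gives $\n\times\Lambda$ or $\n\times\three$ for every $n$, again a contradiction.

The two claims together give \ref{R2}.
\end{proof}

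\section{The classification}\label{sec:main}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
Let $\K$ be a universal class of posets.
\begin{enumerate}
\item If $\K$ is tame, then $\tl(\K)$ is \textsc{pspace}-complete.
\item If $\K$ has bounded width and is not tame, then $\tl(\K)$ is $\Pi^1_1$-hard.
\item If $\K$ has unbounded width, then $\tl(\K)$ is \textsc{expspace}-hard.
\end{enumerate}
Consequently, $\tl(\K)$ is in \textsc{pspace} if and only if $\K$ is tame, if and only if $\K$ consists of the nonempty instances of finitely many templates.
\end{theorem}

\begin{proof}
In the first case, Theorems~\ref{thm:structure} and~\ref{thm:upper} show that $\tl(\K)$ is a finite intersection of sets in \textsc{pspace}. Hardness in the first and third cases is Proposition~\ref{prop:classical}. In the second case, one of Lemmas~\ref{lem:comb}, \ref{lem:stackruler} and~\ref{lem:Bruler} applies, and we conclude by Theorem~\ref{thm:ruler}.

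By the space hierarchy theorem, only the first case is compatible with membership of \textsc{pspace}. The last equivalence then follows from Theorems~\ref{thm:structure} and~\ref{thm:upper}.
\end{proof}

If the finite members of $\K$ form a decidable set, then in the second case $\tl(\K)$ is $\Pi^1_1$-complete, since by the L\"owenheim--Skolem theorem only countable posets need be considered.

\begin{corollary}
Given a universal first-order sentence defining a nonempty class of posets, one can decide which of the three cases holds.
\end{corollary}

\begin{proof}
Suppose that the sentence is in prenex form with $k$ variables. In each family of obstructions, any subposet of a member with at most $k$ points embeds into the $k$th member. So it suffices to evaluate the sentence on the $k$th member of each family.
\end{proof}

We finish with two results for smaller languages. The first concerns the language of \cite{ADFM}. The calculus given there has two linearity axioms, which express that principal downsets and principal upsets, respectively, are chains. We show that neither condition suffices alone.

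\begin{corollary}\label{cor:nodelta}
\leavevmode
\begin{enumerate}
\item If $\K$ is a universal class of bounded width, then the $\Delta$-free fragment of $\tl(\K)$ is \textsc{pspace}-complete if $\K$ is tame, and $\Pi^1_1$-hard otherwise.
\item The $\Delta$-free logic of the posets whose principal upsets are chains is $\Pi^1_1$-complete. The same holds for the posets whose principal downsets are chains.
\end{enumerate}
\end{corollary}

\begin{proof}
The complement of $\neg\dneg U$ is $\up\dn(W\setminus U)$. So $(\neg\dneg)^l$ agrees with $\Delta$ on any poset whose comparability graph has diameter at most $l$. A connected poset of width at most $w$ has diameter less than $2w$, because alternate points of a shortest path form an antichain. The connected posets in the second item have diameter at most $2$.

Replace $\Delta$ by $(\neg\dneg)^l$, for a suitable fixed $l$, in the formulas of Theorem~\ref{thm:ruler} and in the reduction from $\ltl$. The truth of a $\Delta$-free formula at a point depends only on its connected component, and the intended models in these reductions are connected. Hence the reductions remain correct. For the second item, apply Lemma~\ref{lem:comb} to the comb in which the $b_i$ form an antichain, and to its dual.
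\end{proof}

The second result uses only the ordinary language of intuitionistic temporal logic. The posets of width at most $n$ determine the intermediate logic of width $n$, which for $n=1$ is G\"odel--Dummett logic.

\begin{corollary}\label{cor:width}
For each $n\ge2$, the set of formulas built with $\bot,\wedge,\vee,\imp,\nx,\ps,\nec$ that are valid on all posets of width at most $n$ is $\Pi^1_1$-complete.
\end{corollary}

\begin{proof}
Use the ruler \eqref{eq:stackstep}, with $k=n$, in the proof of Theorem~\ref{thm:ruler}. Apart from the strictness of the steps, $\Theta$ can be written as a combination of inclusions using only $\wedge,\vee,\nx,\ps,\nec$. Omit strictness and write each inclusion as an implication, without $\Delta$. Call the result $\Theta'$, and consider
\[
\Theta'\imp\ps\bigvee_c(x_c\vee y_c).
\]
If this formula is falsifiable, then at some time there is a point $r$ at which $\Theta'$ holds and which belongs to no pointer from then on. Restrict the model to $\dn r$. There, an inclusion holds exactly when the corresponding implication holds at $r$. Each step is strict, by the last condition of \eqref{eq:stackstep}. So $\Theta$ holds on $\dn r$, and the tree has an infinite branch.

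Conversely, if the tree has an infinite branch, then the formula fails at the top of the poset obtained by adding a greatest point to the $n$-stack of height $\omega$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have determined all universal classes of posets over which linear temporal logic retains the complexity of classical $\ltl$. They are the classes that omit six explicit families, and each of their logics can be translated into G\"odel temporal logic. Among classes of bounded width there is nothing between \textsc{pspace} and $\Pi^1_1$-hardness. In particular, whenever such a logic is recursively axiomatisable, it can be decided in polynomial space.

For unbounded width we have only proved lower bounds. Some of these classes are $\Pi^1_1$-hard by Lemma~\ref{lem:comb}, whereas the antichains give the product of $\ltl$ with $\mathsf{S5}$. A characterisation of decidability in this region would need a structure theory for posets made of unboundedly many chains, and we leave it open.

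It would also be interesting to have a full classification for the language without co-implication. Lemma~\ref{lem:stackruler} and the upper bound apply to that language unchanged, but Lemmas~\ref{lem:comb} and~\ref{lem:Bruler} do not, so the list of obstructions may well be different. Finally, Theorem~\ref{thm:upper} suggests looking for explicit calculi for the tame classes, starting from the calculus for $\gtl$ in \cite{ADFM}.

\end{document}
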